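\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bU}{{\bm U}}
\newcommand{\bl}{{\bm\ell}}
\newcommand{\ee}{\mathrm e}
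\newcommand{\wh}{\widehat}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Parafermion Characters of Arbitrary Rank]{Parafermion Characters of Arbitrary Rank and Their Independence from False Theta Functions of Lower Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Kaszian, Milas, and Nazaroglu expressed the generic parafermion characters of types $A_2$ and $B_2$ through false theta functions of rank at most two. We extend their theorem to every simple Lie algebra and show that the extension is optimal. In rank $n$, the top piece of the character is an $n$-fold Eichler-type integral whose completion has weight $-n$ and trivial multiplier on $\SL_2(\Z)$. The characters of all simple Lie algebras of rank at least $n$, together with all their derivatives, are algebraically independent over the field generated by $q$, the quasimodular forms, and the false theta functions of rank less than $n$. The main tool is the fact that every relation among false theta functions survives when the sign functions are smoothed by a Gaussian. The same tool shows that a nonzero canonical Fourier coefficient of a Jacobi form of negative definite index in $n$ variables has rank exactly $n$. This covers parafermion characters at all negative admissible levels.
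\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{false theta function} arises from the theta series of a positive definite lattice by inserting signs of linear forms. The signs destroy modularity in a controlled way. In rank one these functions are holomorphic Eichler integrals of unary theta functions, and Bringmann and Nazaroglu \cite{BN} completed them to modular objects in two variables $(\tau,w)\in\IH^2$. Bringmann, Kaszian, Milas, and Nazaroglu obtained iterated integrals and completions in rank two \cite{BKMN} and then in any rank \cite{BKMN2}, using the generalized error functions of \cite{ABMP,Na}. Such results bound the complexity of a $q$-series from above. In this paper we also bound it from below.

Our examples are Fourier coefficients of meromorphic Jacobi forms of negative index. These were studied in \cite{BCR,BRZ} for one elliptic variable and in \cite{BKMN,BKMZ} for certain forms in two variables. Let $\g$ be a simple Lie algebra of rank $n$, with roots $\Delta$, positive roots $\Delta_+$, and Weyl group $W$. At generic level, the character of its parafermion vertex algebra is a power of $q$ times
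\[
\chi_\g:=\CT\prod_{\alpha\in\Delta}\frac1{(\zeta^\alpha q;q)_\infty}.
\]
Here $(a;q)_\infty:=\prod_{j\ge0}(1-aq^j)$, and $\CT$ is the constant term in $\zeta$. By \cite[Theorem 1.1]{BKMN}, the series $\chi_{A_2}$ and $\chi_{B_2}$ are combinations of quasimodular forms and false theta functions of rank one and two, and their rank two pieces are iterated Eichler-type integrals. The last section of \cite{BKMN} asks about the other Lie algebras, and about a way to predict the weights and multipliers.

Let $\cF_n$ be the span of the false theta functions of rank at most $n$, with quasimodular forms of any level and rational powers of $q$ as coefficients. We allow polynomial insertions and any number of signs of rational linear forms (see Section \ref{sec:prelim}). Furthermore let
\[
K_\g:=\CT\frac1{(q;q)_\infty^{n}\prod_{\alpha\in\Delta_+}(\zeta^\alpha;q)_\infty(\zeta^{-\alpha}q;q)_\infty},
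\]
where we expand in the range $|q|<|\zeta^\alpha|<1$ for $\alpha\in\Delta_+$. This is the generating series of the affine Kostant partition function on multiples of the minimal imaginary root; see \cite{KP} for that function in small rank. Our first result answers both questions.

\begin{thm}\label{thm:decomp}
Let $\g$ be a simple Lie algebra of rank $n$.
\begin{enumerate}
\item We have $\chi_\g,K_\g\in\cF_n$ and $\chi_\g-|W|\,(q;q)_\infty^nK_\g\in\cF_{n-1}$.
\item We have
\[
K_\g(\tau)=\int_\tau^{\tau+i\infty}\int_\tau^{w_1}\cdots\int_\tau^{w_{n-1}}\frac{\Theta_\g(\tau;w_1,\dots,w_n)}{\sqrt{i(w_1-\tau)}\cdots\sqrt{i(w_n-\tau)}}\,dw_n\cdots dw_1 .
\]
The function $\Theta_\g$, given in \eqref{eq:Theta}, is a finite sum of products of a quasimodular form in $\tau$ and derivatives of unary theta functions in $w_1,\dots,w_n$.
\item Replace the upper limit $\tau+i\infty$ by $w=\tau+iu^2$ with $u>0$. The resulting function $\wh K_\g(\tau,u)$ continues holomorphically to all $(\tau,u)\in\IH\times\C$ with $w\in\IH$. For $\pmat{a&b\\c&d}\in\SL_2(\Z)$ it satisfies
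\[
\wh K_\g\left(\frac{a\tau+b}{c\tau+d},\ \frac u{c\tau+d}\sqrt{\frac{c\tau+d}{cw+d}}\right)=(c\tau+d)^{-n}\,\wh K_\g(\tau,u).
\]
\end{enumerate}
\end{thm}

A formula of rank $n$ does not show that rank $n$ is needed. Indeed, it is observed in \cite{BKMN} that one third of the Fourier coefficients of the $A_2$ Jacobi form collapse to rank one, and that several rank two pieces for $B_2$ are built from products of rank one functions. Our main result rules out any such reduction for the characters.

\begin{thm}\label{thm:indep}
Let $n\ge1$. The series $(q\frac d{dq})^j\chi_\g$, where $j\ge0$ and $\g$ runs through the isomorphism classes of simple Lie algebras of rank at least $n$, are algebraically independent over the field generated by $\cF_{n-1}$.
\end{thm}

Thus $\chi_\g$ is not an algebraic function of false theta functions of smaller rank. It does not even satisfy an algebraic differential equation with such coefficients, and in particular it satisfies no modular linear differential equation. To our knowledge, this is new already for $A_2$ and $B_2$.

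The authors of \cite{BKMN} also proposed a study of boundary admissible levels. Our third result determines the rank in a setting which includes these. The Fourier coefficients of a meromorphic Jacobi form depend on a contour. The \emph{canonical} ones are obtained from the choice made, in one variable, by Dabholkar, Murthy, and Zagier \cite[Section 8.1]{DMZ}.

\begin{thm}\label{thm:jacobi}
Let $\phi$ be a meromorphic Jacobi form of negative definite index in $n\geq1$ elliptic variables with poles on torsion hyperplanes, in the sense of Section \ref{sec:jacobi}. Its Fourier coefficients lie in $\cF_n$, and a canonical Fourier coefficient lies in $\cF_{n-1}$ only if it is zero. In particular, if $\g$ has rank $n$ and $k<0$ is admissible, then the parafermion character of the simple affine vertex algebra of level $k$ lies in $\cF_n$ but not in $\cF_{n-1}$.
\end{thm}

The lower bounds come from a uniqueness property of completions. The completion of a false theta function extends continuously to real $w$, and its boundary values are determined by the false theta function itself. Consequently every relation among false theta functions persists when the signs are replaced by generalized error functions (Proposition \ref{prop:smoothing}). This replacement turns the leading coefficient of $K_\g$ into the Gaussian measure of the fundamental alcove, whose complexity can be read off from the Dynkin diagram.

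The paper is organized as follows. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:gauss} we express Gaussian integrals over polyhedra through iterated integrals, and in Section \ref{sec:relations} we use them to study relations among false theta functions. In Section \ref{sec:jacobi} we decompose Fourier coefficients of Jacobi forms and prove Theorem \ref{thm:jacobi}. Theorems \ref{thm:decomp} and \ref{thm:indep} are proved in Section \ref{sec:para}. Section \ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write $\ee(x):=e^{2\pi ix}$, $q:=\ee(\tau)$, and $D:=q\frac d{dq}$, and we use principal square roots. Let $\eta:=q^{1/24}(q;q)_\infty$ and $E_2:=24D\eta/\eta$. With $\zeta:=\ee(z)$, the Jacobi theta function is
\begin{equation}\label{eq:triple}
\vartheta(z;\tau):=-iq^{\frac18}\zeta^{-\frac12}(q;q)_\infty(\zeta;q)_\infty(\zeta^{-1}q;q)_\infty .
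\end{equation}
For $\gamma=\pmat{a&b\\c&d}\in\SL_2(\Z)$ put $j(\gamma,\tau):=\eta(\gamma\tau)/\eta(\tau)$. Then $j(\gamma,\tau)^2=c\tau+d$ for $\gamma\in\Gamma(12)$.

Let $\cM$ be the ring generated by $\eta^{\pm1}$, $E_2$, and the modular functions on congruence subgroups that have no poles in $\IH$. We call its elements \emph{quasimodular forms}. The ring $\cM$ is stable under $D$ and contains the theta series, with polynomial insertions, of all rational lattice cosets.

Throughout, $V$ is a Euclidean space of dimension $n$ with a $\Q$-form $V_\Q$ on which the inner product $\langle\cdot,\cdot\rangle$ is rational. The inner product is extended bilinearly to $V_\C$. A \emph{periodic function} $\varphi$ is a finite linear combination of indicator functions of cosets $\mu+L$, where $\mu\in V_\Q$ and $L\subset V_\Q$ is a lattice of rank $n$. A \emph{false theta function of rank $n$} is a series
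\begin{equation}\label{eq:false}
\sum_{x\in V_\Q}\varphi(x)P(x)f(x)\,q^{\frac{|x|^2}2},
\end{equation}
where $\varphi$ is periodic, $P$ is a polynomial, and $f$ is a product of functions $\sgn\langle m,x\rangle$ with $m\in V_\Q$. We set $\cF_0:=\cM[q^r:r\in\Q]$ and let $\cF_n$ be the $\cF_0$-module generated by all false theta functions of rank at most $n$. Each $\cF_n$ is stable under $D$. The union $\cF:=\bigcup_n\cF_n$ is a ring of convergent \emph{Puiseux series}, that is, Laurent series in some $q^{1/N}$.

On an orthogonal sum of rational subspaces, a periodic function is a finite sum of products of periodic functions on the summands. Hence $\cF_n$ also contains the false theta functions of any rank that have at most $n$ sign factors.

A \emph{step function} is a polynomial in finitely many functions $\sgn(\langle m,x\rangle-c)$, and a \emph{slab} is a set $\{x:|\langle m,x\rangle|\le c\}$. In both cases $m\in V_\Q\setminus\{0\}$ and $c\in\R$.

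\begin{lem}\label{lem:slab}
If $f$ is a step function, then \eqref{eq:false} lies in $\cF_n$. If moreover $n\geq1$ and $f$ is supported in finitely many slabs, then \eqref{eq:false} lies in $\cF_{n-1}$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. A slab meets the support of $\varphi$ inside finitely many rational affine hyperplanes. For the second claim we may thus assume that $f$ is supported on one hyperplane $x_0+H$, with $x_0\in V_\Q$ orthogonal to $H$. The series is then $q^{|x_0|^2/2}$ times a series of the same kind on $H$. The first claim follows, because replacing every $c$ by $0$ changes $f$ only on finitely many slabs.
\end{proof}

Let $C\subset V$ be a rational polyhedral cone with nonempty interior, possibly containing lines. Let $\omega_C(x)$ be the proportion of a small ball around $x$ that lies in $C$, and put
\[
\Psi_{C,P,\varphi}(\tau):=\sum_{x}\varphi(x)P(x)\,\omega_C(x)\,q^{\frac{|x|^2}2}.
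\]
Outside finitely many hyperplanes, a product of signs is a linear combination of the step functions $\omega_C$. By Lemma \ref{lem:slab} and induction, the series $\Psi_{C,P,\varphi}$ with $\dim V\le n$ therefore generate $\cF_n$ over $\cF_0$.

\section{Gaussian Integrals and Iterated Integrals}\label{sec:gauss}

For real numbers $\ell_1,\dots,\ell_n$ with rational squares, define
\[
[\ell_1,\dots,\ell_n](u):=\int_{0<u_n<\dots<u_1<u}\ \prod_{j=1}^n\ell_j\,e^{-\pi\ell_j^2u_j^2}\,du_j ,\qquad [\ ]:=1.
\]
This is odd in each $\ell_j$ and has a limit as $u\to\infty$. If all $\ell_j$ are positive, then we call $\bl=(\ell_1,\dots,\ell_n)$, and also $[\bl]$, a \emph{word} of \emph{length} $n$, and we put $|\bl|^2:=\sum_j\ell_j^2$. Words multiply by the shuffle product \cite{Ree}, so they span a $\C$-algebra $\cE$. Let $\cE_{\le n}$ be the span of the words of length at most $n$, and let $\cB:=\C[u^{-1},e^{-\pi ru^2}:r\in\Q]$. The following lemma is an instance of the criterion in \cite{DDMS}. We include the short proof.

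\begin{lem}\label{lem:words}
The words are linearly independent over the fraction field $\mathbb L$ of $\cB$.
\end{lem}

\begin{proof}
We first show that a finite sum $\sum_{r>0}c_re^{-\pi ru^2}$ with $c_r\in\C$ has a primitive in $\mathbb L$ only if it is zero. Expand a primitive as a formal Laurent series in a suitable $e^{-\pi u^2/N}$ over $\C(u)$. The coefficient $g$ of $e^{-\pi ru^2}$ satisfies $g'-2\pi rug=c_r$. Hence $g$ has no finite pole, and comparing degrees gives $g=0$ and $c_r=0$.

Now suppose that there is a nontrivial relation among words. Choose one whose maximal length $n$ is least, and among those one with the fewest words of length $n$. Then $n\ge1$, and we may assume that some word $[\ell_1,\dots,\ell_n]$ has coefficient $1$. The derivative of the relation has fewer words of length $n$, so all its coefficients vanish. Thus all words of length $n$ have constant coefficients in the original relation. The coefficient of $[\ell_2,\dots,\ell_n]$ in the derivative now gives a primitive of a nonzero sum as above, which is impossible.
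\end{proof}

For a letter $\ell$, let $\delta_\ell$ be the linear map on $\cE$ which deletes the last letter of a word if it equals $\ell$, and sends all other words to zero. It is a derivation, since the last letter of a shuffle is the last letter of one of the factors. So every word $\bl$ of length $n\geq1$ gives a derivation
\[
\delta_\bl:=\ad(\delta_{\ell_1})\cdots\ad(\delta_{\ell_{n-1}})(\delta_{\ell_n}).
\]

\begin{lem}\label{lem:derivation}
The derivation $\delta_\bl$ annihilates $\cE_{\le n-1}$. For $f\in\cE_{\le n}$, the element $\delta_\bl f$ is a constant which depends linearly on the coefficients in $f$ of the rearrangements of $\bl$, and on no others. Suppose that $\ell_n\notin\{\ell_1,\dots,\ell_{n-1}\}$ and that every rearrangement of $\bl$ occurring in $f$ ends in $\ell_n$. Then $\delta_\bl f$ is the coefficient of $[\bl]$ in $f$.
\end{lem}

\begin{proof}
The commutator is a signed sum of products of $\delta_{\ell_1},\dots,\delta_{\ell_n}$ in various orders. The only term in which the factor $\delta_{\ell_n}$ acts first is $\delta_{\ell_1}\cdots\delta_{\ell_n}$.
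\end{proof}

Let $C\subset V$ be a rational polyhedron with nonempty interior. For a polynomial $P$, $x\in V_\Q$, and $u>0$, put
\[
I_{C,P}(x;u):=u^n\int_CP(y)\,e^{-\pi u^2|y-x|^2}dy,\qquad I_C:=I_{C,1}.
\]
For a facet $F$ of $C$, let $\nn_F$ be the inward unit normal, and write $x=x_F+\ell_F\nn_F$ with $x_F$ in the affine span of $F$. By $I_{F,P}$ we mean the analogous integral in that span, taken at $x_F$. For $P=1$, part (1) below is the familiar recursion for generalized error functions \cite{BKMN2,Na}.

\begin{lem}\label{lem:gauss}
\begin{enumerate}
\item With $\nabla^2$ denoting the Laplacian, we have
\[
\partial_uI_{C,P}=\sum_Fe^{-\pi\ell_F^2u^2}\left(\ell_FI_{F,P}-\frac{I_{F,\partial_{\nn_F}P}}{2\pi u^2}\right)-\frac{I_{C,\nabla^2P}}{2\pi u^3}.
\]
\item We have $I_C(x;\cdot)\in\cE_{\le n}$. If $C$ is bounded, then $I_C(x;\cdot)=\sum[\ell_1,\dots,\ell_n]$. The sum runs over the complete flags of faces $C=F_0\supset\dots\supset F_n$, and $\ell_k$ is the signed distance from the span of $F_k$ to the projection of $x$ on the span of $F_{k-1}$, counted positively inwards.
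\item We have $I_{C,P}(x;\cdot)-P(x)I_C(x;\cdot)\in u^{-1}\cB\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel $G:=u^ne^{-\pi u^2|y-x|^2}$ satisfies $\partial_uG=-\frac1{2\pi u^3}\nabla^2G$, and $\partial_{\nn_F}G=2\pi u^2\ell_FG$ on $F$. So (1) is Green's formula. Part (2) follows by integrating (1) with $P=1$ from $u=0$ and using induction. The constant of integration vanishes if $C$ is bounded and $n\ge1$.

For $\xi\in V$ and $\widetilde P(y):=\langle\xi,y-x\rangle P(y)$, integration by parts gives
\[
I_{C,\widetilde P}=\frac{I_{C,\partial_\xi P}}{2\pi u^2}+\frac1{2\pi u}\sum_F\langle\xi,\nn_F\rangle e^{-\pi\ell_F^2u^2}I_{F,P}.
\]
Every polynomial vanishing at $x$ is a sum of such $\widetilde P$. Thus (3) follows by induction on the degree.
\end{proof}

\section{Relations among False Theta Functions}\label{sec:relations}

The next proposition is the source of all our lower bounds. Its point is that the right-hand side of \eqref{eq:S} depends only on the $q$-series and not on the way in which it is written.

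\begin{prop}\label{prop:smoothing}
There is an $\cF_0$-algebra homomorphism $\cS$ from $\cF$ to the ring of Puiseux series with coefficients in $\cE$ such that
\begin{equation}\label{eq:S}
\cS(\Psi_{C,P,\varphi})=\sum_x\varphi(x)P(x)\,I_C(x;u)\,q^{\frac{|x|^2}2}.
\end{equation}
It commutes with $D$. For $F\in\cF_n$, the coefficients of $\cS(F)$ lie in $\cE_{\le n}$, and they tend to those of $F$ as $u\to\infty$.
\end{prop}

The proof needs two lemmas on completions. We always write $w:=\tau+iu^2$. The set $\cD_\tau:=\{u\in\C:w\in\IH\}$ is the region between the two branches of a hyperbola, and it is star-shaped about $0$. The group $\SL_2(\Z)$ acts on the pairs $(\tau,u)$ with $u\in\cD_\tau$ by
\begin{equation}\label{eq:action}
\gamma(\tau,u):=\left(\gamma\tau,\frac u{(c\tau+d)\lambda}\right),\qquad
\lambda:=\frac{j(\gamma,w)}{j(\gamma,\tau)}=\sqrt{\frac{cw+d}{c\tau+d}}=\sqrt{1+\frac{icu^2}{c\tau+d}} .
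\end{equation}
Under this action $w$ goes to $\gamma w$. For $\Psi=\Psi_{C,P,\varphi}$ and $u>0$, define
\[
\wh\Psi(\tau,u):=\sum_x\varphi(x)\,I_{C,P}(x;u)\,q^{\frac{|x|^2}2},\qquad \wh E_2(\tau,u):=E_2(\tau)+\frac6{\pi u^2}.
\]
By dominated convergence, $\wh\Psi\to\Psi$ as $u\to+\infty$. The transformation law of $E_2$ shows that $\wh E_2(\gamma(\tau,u))=(c\tau+d)^2\wh E_2(\tau,u)$. These completions, and part (2) of the next lemma, are variants of constructions and results in \cite{BKMN2}. What we need in addition is the boundary behavior in part (1).

\begin{lem}\label{lem:completion}
Let $P$ be homogeneous of degree $m$.
\begin{enumerate}
\item The function $u\mapsto\wh\Psi(\tau,u)$ continues meromorphically to $\cD_\tau$ with at most a pole at $0$. It extends continuously to the boundary of $\cD_\tau$ in $\C$.
\item For some $N$ and all $\gamma\in\Gamma(N)$, we have $\wh\Psi(\gamma(\tau,u))=j(\gamma,\tau)^{2m+n}\,\wh\Psi(\tau,u)$.
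\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta(z;w):=\sum_x\varphi(x)e^{\pi i|x|^2w}\ee(\langle x,z\rangle)$. Rescaling $y$ gives
\begin{equation}\label{eq:thetaint}
\wh\Psi(\tau,u)=u^{-m}\int_CP(y)\,e^{-\pi|y|^2}\,\theta(-iuy;w)\,dy .
\end{equation}
We have $\theta(z;w)=O(e^{\pi|\im z|^2/\im w})$, locally uniformly in $w$. Hence the integral is holomorphic in the strip $(\im u)^2<\im\tau$.

We prove (1) by induction on $n+m$, the case $n=0$ being trivial. Sum Lemma \ref{lem:gauss}(1) over $x$, and split $\varphi$ along $\R\nn_F$ and its orthogonal complement. This shows that $\partial_u\wh\Psi$ is a finite linear combination of functions
\[
\theta_1(w)\,\wh\Psi_1,\qquad u^{-2}\theta_0(w)\,\wh\Psi_2,\qquad u^{-3}\,\wh\Psi_3 .
\]
Here the induction hypothesis applies to the $\wh\Psi_i$, and $\theta_p(w)=\sum_\ell\varphi_1(\ell)\ell^pe^{\pi i\ell^2w}$ is a unary theta function. So $\partial_u\wh\Psi$ is meromorphic on the simply connected domain $\cD_\tau$. Its only possible pole is $0$, where the residue vanishes by \eqref{eq:thetaint}. This gives the continuation.

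As $\im w\to0$ we have $\theta_0(w)=O((\im w)^{-1/2})$ trivially, and $\theta_1(w)=O((\im w)^{-3/4})$ because $\theta_1$ is a cusp form of weight $\frac32$. Near a boundary point of $\cD_\tau$, the variable $w$ is a local coordinate and the $\wh\Psi_i$ are bounded. Hence $\partial_w\wh\Psi=O((\im w)^{-3/4})$ there. Integrating along a path made of two vertical segments and one horizontal segment shows that $\wh\Psi$ is H\"older continuous of exponent $\frac14$ up to the boundary.

For (2), choose $N$ divisible by $12$ such that all $\gamma\in\Gamma(N)$ satisfy the classical law
\[
\theta\left(\frac z{cw+d};\gamma w\right)=j(\gamma,w)^n\,e^{\frac{\pi ic\langle z,z\rangle}{cw+d}}\,\theta(z;w).
\]
By (1) we may assume that $|u|$ is small. Taking $z=-i\lambda uy$ and using \eqref{eq:action} and \eqref{eq:thetaint}, we find
\[
\wh\Psi(\gamma(\tau,u))=j(\gamma,\tau)^{2m+n}\,u^{-m}\cdot\lambda^{m+n}\int_CP(y)\,e^{-\pi\lambda^2|y|^2}\,\theta(-i\lambda uy;w)\,dy .
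\]
Regard the expression after the dot as a function of an independent variable $\lambda$ with $|\lambda-1|<\frac14$. It is holomorphic, and rescaling $y$ shows that it is constant for real $\lambda$. So it equals its value at $\lambda=1$.
\end{proof}

By a \emph{term} we mean a product $T=g\,\eta^pE_2^{p'}\Psi_{C,P,\varphi}$, where $g\in\cM$ is a modular function and $P$ is homogeneous of degree $m$. Its \emph{weight} is $k:=\frac p2+2p'+m+\frac n2$, and we put $\wh T:=g\,\eta^p\wh E_2^{\,p'}\wh\Psi_{C,P,\varphi}$.

\begin{lem}\label{lem:unique}
If finitely many terms $T_i$ and numbers $r_i\in\Q$ satisfy $\sum_iq^{r_i}T_i=0$, then $\sum_iq^{r_i}\wh T_i=0$.
\end{lem}

\begin{proof}
Let $F_{k,r}$ be the sum of the $T_i$ of weight $k$ with $r_i=r$, and let $\wh F_{k,r}$ be the sum of the corresponding $\wh T_i$. Choose $N$ such that $\wh F_{k,r}(\gamma(\tau,u))=j(\gamma,\tau)^{2k}\wh F_{k,r}(\tau,u)$ for all $k$, $r$, and $\gamma\in\Gamma(N)$. We show that every $\wh F_{k,r}$ vanishes. Suppose not, and let $k_0$ be the largest weight of a nonzero one.

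Fix $\tau$. For $x\in\R$, the point $u_x:=i\sqrt{-i(\tau-x)}$ lies on the boundary of $\cD_\tau$ and has $w=x$. Let $\gamma\in\Gamma(N)$ with $c>0$, and put $(\tau,u):=\gamma^{-1}(\gamma\tau,u')$. As $u'\to+\infty$,
\[
u=\frac{(c\tau+d)\,u'}{\sqrt{1-ic(c\tau+d)u'^2}}\longrightarrow u_{-d/c}.
\]
Lemma \ref{lem:completion}(1) therefore gives $F_{k,r}(\gamma\tau)=j(\gamma,\tau)^{2k}\wh F_{k,r}(\tau,u_{-d/c})$. Evaluating the given relation at $\gamma\tau$, we obtain
\begin{equation}\label{eq:atgamma}
\sum_{k\le k_0}\sum_r\ee(r\gamma\tau)\,j(\gamma,\tau)^{2k}\,\wh F_{k,r}(\tau,u_{-d/c})=0 .
\end{equation}

Let $x=\gamma_2^{-1}\infty$ and $y=\gamma_1\infty$ be finite points, where $\gamma_1,\gamma_2\in\Gamma(N)$. Take $\gamma=\gamma_1\pmat{1&Nt\\0&1}\gamma_2$ with $t\in\Z$. Its entry $c$ is a nonconstant linear function of $t$, so we can let $|t|\to\infty$ in such a way that $c\to+\infty$. Then $\gamma\tau\to y$, $-\frac dc\to x$, and $|j(\gamma,\tau)|\to\infty$. Dividing \eqref{eq:atgamma} by $j(\gamma,\tau)^{2k_0}$ and passing to the limit yields
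\[
\sum_r\ee(ry)\,\wh F_{k_0,r}(\tau,u_x)=0 .
\]
Here $x$ and $y$ vary independently in a dense subset of $\R$. The functions $\ee(ry)$ are linearly independent, so by continuity $\wh F_{k_0,r}(\tau,u_x)=0$ for all $r$ and all $x\in\R$. A holomorphic function which vanishes continuously on a boundary arc is zero, by the reflection principle. As $\tau$ was arbitrary, this contradicts the choice of $k_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smoothing}]
Every $F\in\cF$ has the form $\sum_iq^{r_i}T_i$. By Lemma \ref{lem:unique}, the function $\wh F:=\sum_iq^{r_i}\wh T_i$ depends only on $F$. The map $F\mapsto\wh F$ is multiplicative, because $\omega_C$ and $I_{C,P}$ are multiplicative under orthogonal products of cones.

For $u>0$, the function $\wh F$ is a convergent Puiseux series, and its coefficients lie in $\cB\cE$ by Lemma \ref{lem:gauss}. By Lemma \ref{lem:words} we have $\cB\cE\cong\cB\otimes_\C\cE$. Hence there is an $\cE$-algebra homomorphism $\cB\cE\to\cE$ with $u^{-1}\mapsto0$ and $e^{-\pi ru^2}\mapsto1$. Define $\cS(F)$ by applying it to each coefficient of $\wh F$. Then $\cS$ fixes $\cF_0$, and Lemma \ref{lem:gauss}(3) gives \eqref{eq:S}. The other claims follow from \eqref{eq:S}, Lemma \ref{lem:gauss}(2), and the limit $I_C(x;u)\to\omega_C(x)$.
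\end{proof}

\section{Decomposition of Fourier Coefficients of Negative Index Jacobi Forms}\label{sec:jacobi}

Let $\phi(z;\tau)$ be meromorphic on $V_\C\times\IH$. For $y,t\in V$ put
\[
\phi_{y,t}(z)=\phi_{y,t}(z;\tau):=q^{-\frac{|y|^2}2}\,\ee(-\langle y,t+z\rangle)\,\phi(y\tau+t+z;\tau).
\]
We call $\phi$ a \emph{Jacobi form of negative definite index with poles on torsion hyperplanes} if the following conditions hold.
\begin{enumerate}[label={\rm(J\arabic*)}]
\item For $\mu,\mu'$ in some lattice $L\subset V_\Q$ of rank $n$, we have $\phi(z+\mu\tau+\mu')=q^{|\mu|^2/2}\ee(\langle\mu,z\rangle)\phi(z)$.
\item There is a finite family of vectors $\alpha\in V_\Q\setminus\{0\}$, with repetitions allowed, such that $\phi(z)\prod_\alpha\vartheta(\langle\alpha,z\rangle)$ is holomorphic.
\item For $y,t\in V_\Q$, the Taylor coefficients of $\phi_{y,t}(z)\prod_\alpha\langle\alpha,z\rangle$ at $z=0$ lie in $\cM$.
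\end{enumerate}
Condition (J3) is the usual consequence of the modular transformation law (compare \cite[\S\S1 and 3]{EZ}), and it is all that we use of that law. Our examples are theta series divided by products of functions $\vartheta(\langle\alpha,z\rangle)$ and powers of $\eta$. For these (J3) is immediate. Indeed, the normalized translates of theta series have Taylor coefficients in $\cM$, and the first nonzero coefficient of a translate of $\vartheta$ is a modular form without zeros in $\IH$.

Fix $\nu\in V_\Q$. Enlarging the family and shrinking $L$, we assume that the $\alpha$ span $V$, and that they and $\nu$ pair integrally with $L$. The \emph{walls} $\langle\alpha,y\rangle=m$, $m\in\Z$, cut $V$ into bounded \emph{chambers}. For $y$ off the walls, the normalized Fourier coefficient of $\phi$ is
\begin{equation}\label{eq:h}
h_\nu(y):=q^{\frac{|\nu|^2}2}\int_{V/L}\phi(y\tau+t)\,\ee(-\langle\nu,y\tau+t\rangle)\,dt
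=q^{\frac{|y-\nu|^2}2}\int_{V/L}\phi_{y,t}(0)\,\ee(\langle y-\nu,t\rangle)\,dt ,
\end{equation}
where tori carry the invariant measure of mass one. By Cauchy's theorem $h_\nu$ is constant on chambers. There are finitely many chambers modulo $L$, and (J1) gives $\phi_{y+\mu,t}=\phi_{y,t}$ for $\mu\in L$. So, for fixed $\tau$, we have $h_\nu(y)=O(e^{-c|y|^2})$ with some $c>0$. The \emph{canonical Fourier coefficient} $H_\nu$ is the mean of $h_\nu$ over a small ball centered at $\nu$.

A \emph{flat} is an intersection of hyperplanes $\alpha^\perp$, including $V$ itself. For each flat $U\ne0$, choose $\xi_U\in L\cap U$ with $\langle\alpha,\xi_U\rangle\neq0$ whenever $\alpha\not\perp U$. Let $\bU$ run through the flags of flats $V=U_0\supset U_1\supset\dots\supset U_n=0$, where $U_j$ has codimension $j$. Given $\bU$, the vectors $\xi_j:=\xi_{U_{j-1}}$ form a basis of $V$ and span a cone $C_\bU$. Let $o_j\in U_{j-1}$ be the unit vector orthogonal to $U_j$ with $\langle o_j,\xi_j\rangle>0$, and write $x_\bU:=(\langle x,o_1\rangle,\dots,\langle x,o_n\rangle)$.

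Let $N$ be a sufficiently divisible integer. For $x+\nu\in\frac1NL$, put
\begin{equation}\label{eq:R}
R_\bU(x):=(2\pi i)^n\sum_t\Res_{s_n=0}\cdots\Res_{s_1=0}\ \phi_{x+\nu,t}(z)\,\ee(\langle x,t+z\rangle),
\end{equation}
where $z=\sum_js_j\xi_j$, and $t$ runs through the points $\sum_j\frac{m_j}N\xi_j$ with integers $0\le m_j<N$. Put $R_\bU(x):=0$ for all other $x$. Only finitely many of the Taylor coefficients in (J3) enter the residue. Hence
\begin{equation}\label{eq:Rshape}
R_\bU(x)\text{ is a finite sum of products }f(\tau)\varphi(x)P(x)
\end{equation}
with $f\in\cM$, $\varphi$ periodic, and $P$ a polynomial.

\begin{prop}\label{prop:coeff}
We have $H_\nu\in\cF_n$, and $h_\nu(y)-H_\nu\in\cF_{n-1}$ for every $y$ off the walls. Moreover
\begin{align}
H_\nu&=\sum_\bU\sum_xR_\bU(x)\,\omega_{C_\bU}(x)\,q^{\frac{|x|^2}2},\label{eq:H}\\
\cS(H_\nu)&=u^n\int_Vh_\nu(y)\,e^{-\pi u^2|y-\nu|^2}dy=\sum_\bU\sum_xR_\bU(x)\,[x_\bU](u)\,q^{\frac{|x|^2}2}.\label{eq:SH}
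\end{align}
\end{prop}

We recover $h_\nu$ from its jumps across the walls. The argument is modeled on the cone decompositions of Lawrence and Varchenko \cite{La,Va} and on residue formulas for vector partition functions \cite{SV}. For a function $h$ which is constant on chambers, define
\begin{equation}\label{eq:jump}
\cJ_\bU h(v):=\sum_{\kappa\in\{\pm1\}^n}\kappa_1\cdots\kappa_n\ h\Big(v-\sum_{j=1}^n\kappa_j\varepsilon_j\xi_j\Big),\qquad 0<\varepsilon_1\ll\dots\ll\varepsilon_n\ll1 .
\end{equation}
Say that $\alpha$, or a wall normal to it, has \emph{type} $k$ if $k$ is least with $\alpha\perp U_k$. Then $\langle\alpha,\xi_k\rangle\neq0$ and $\langle\alpha,\xi_j\rangle=0$ for $j>k$. If such a wall passes through $v$, then $\kappa_k$ alone decides on which side of it the point in \eqref{eq:jump} lies. Thus $\cJ_\bU h(v)=0$ unless walls of all types $1,\dots,n$ pass through $v$. In that case we call $(v,\bU)$ \emph{complete}, and then $v\in\frac1NL$.

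\begin{lem}\label{lem:jumps}
Let $h$ be constant on chambers, with $h(y)=O(e^{-c|y|^2})$ for some $c>0$.
\begin{enumerate}
\item For almost all $y$, we have $h(y)=\sum_\bU\sum_{v\in y+C_\bU}\cJ_\bU h(v)$.
\item We have $u^n\int_Vh(y)e^{-\pi u^2|y-\nu|^2}dy=\sum_\bU\sum_v\cJ_\bU h(v)\,[(v-\nu)_\bU](u)$.
\end{enumerate}
\end{lem}

\begin{proof}
All sums converge absolutely by the decay of $h$.

(1) Suppose that $U_0,\dots,U_k$ are given, and that every wall through a point $v$ contains $v+U_k$. Define $\cJ_kh(v)$ by \eqref{eq:jump} with $k$ in place of $n$, so that $\cJ_0h=h$. Let $k<n$. Along the ray $v+\R_{>0}\xi_{U_k}$, the function $\cJ_kh$ tends to zero, and it is constant between the points $v'$ where the ray crosses a wall. If $v$ is generic in $v+U_k$, then all walls crossed at $v'$ meet $v+U_k$ in the same hyperplane $v'+U_{k+1}$. The value just before $v'$ minus the value just after it is $\cJ_{k+1}h(v')$. Hence $\cJ_kh(v)=\sum_{v'}\cJ_{k+1}h(v')$.

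We iterate this, starting at $y$. If $y$ avoids a countable union of hyperplanes, then all points that arise are generic. The resulting broken lines correspond bijectively to the complete pairs $(v,\bU)$ with $v\in y+C_\bU$. Their corners are the partial sums in $v=y+\sum_js_j\xi_j$.

(2) Apply Lemma \ref{lem:gauss}(2) to each chamber. Chambers equipped with a complete flag of faces correspond bijectively to triples $(v,\bU,\kappa)$ with $(v,\bU)$ complete. The face $F_k$ spans $v+U_k$ and contains $v-\sum_{j>k}\kappa_j\varepsilon_j\xi_j$. Its inward normal in $F_{k-1}$ is $-\kappa_ko_k$, so that $\ell_k=\kappa_k\langle v-\nu,o_k\rangle$. Summing over $\kappa$ gives the claim.
\end{proof}

\begin{lem}\label{lem:residue}
We have $\cJ_\bU h_\nu(x+\nu)=R_\bU(x)\,q^{|x|^2/2}$ for all $x$.
\end{lem}

\begin{proof}
We may assume that $v:=x+\nu\in\frac1NL$. By \eqref{eq:h}, the left-hand side is the integral of
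\[
q^{\frac{|\nu|^2}2}\,\phi(z')\,\ee(-\langle\nu,z'\rangle),\qquad z':=v\tau+\sum_js_j\xi_j ,
\]
where each $s_j$ runs over the positively oriented boundary of the strip $|\im s_j|\le\varepsilon_j\im\tau$ in $\C/\Z$. In the product of these strips, the poles lie on the hyperplanes $\sum_j\langle\alpha,\xi_j\rangle s_j\in\Z$ with $\langle\alpha,v\rangle\in\Z$.

We apply the residue theorem to $s_1,\dots,s_n$ in turn. At step $k$, the variables $s_1,\dots,s_{k-1}$ have rational values, and the hyperplanes of type less than $k$ have disappeared. Those of type greater than $k$ miss the strip of $s_k$, because the later variables lie on their contours and $\varepsilon_k\ll\varepsilon_{k+1}\ll\cdots$. Those of type $k$ give poles at rational points of bounded denominator which do not depend on the later variables. So the integral is $(2\pi i)^n$ times the sum of the iterated residues at the points $z'=v\tau+t$, with $t$ as in \eqref{eq:R}. At $z'=v\tau+t+z$ the integrand equals $q^{|x|^2/2}\phi_{v,t}(z)\ee(\langle x,t+z\rangle)$, which proves the lemma.
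\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coeff}]
By Lemmas \ref{lem:jumps}(1) and \ref{lem:residue}, almost all $y$ satisfy
\begin{equation}\label{eq:cones}
h_\nu(y)=\sum_\bU\ \sum_{x\in y-\nu+C_\bU}R_\bU(x)\,q^{\frac{|x|^2}2}.
\end{equation}
Integrating against the Gaussian gives
\[
u^n\int_Vh_\nu(y)\,e^{-\pi u^2|y-\nu|^2}dy=\sum_\bU\sum_xR_\bU(x)\,I_{C_\bU}(x;u)\,q^{\frac{|x|^2}2}.
\]
Letting $u\to\infty$ yields \eqref{eq:H}. By \eqref{eq:Rshape} and \eqref{eq:S}, we conclude that $H_\nu\in\cF_n$ and that the first equality in \eqref{eq:SH} holds. The second is Lemma \ref{lem:jumps}(2). Finally, the indicator function of $y-\nu+C_\bU$ differs from $\omega_{C_\bU}$ only on finitely many slabs. Since every chamber contains points satisfying \eqref{eq:cones}, Lemma \ref{lem:slab} shows that $h_\nu(y)-H_\nu\in\cF_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
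The Fourier coefficients lie in $\cF_n$ by Proposition \ref{prop:coeff}. By \eqref{eq:SH}, every coefficient of $\cS(H_\nu)$ is a combination of words of length exactly $n$. If $H_\nu\in\cF_{n-1}$, then these coefficients also lie in $\cE_{\le n-1}$, so they vanish by Lemma \ref{lem:words}. Letting $u\to\infty$ gives $H_\nu=0$.

Let $k$ be admissible and let $h^\vee$ be the dual Coxeter number. By the Kac--Wakimoto formula \cite{KW}, the normalized character of the simple affine vertex algebra of level $k$ is a finite alternating sum of theta series of level $k+h^\vee$, divided by the Weyl--Kac denominator. The latter is the reciprocal of \eqref{eq:phig} below and has level $h^\vee$. For $k<0$ the character thus satisfies (J1)--(J3), with $-k$ times the normalized invariant form as inner product. Its coefficients are bounded by those of the universal vacuum character, so its series converges for $y$ near $0$. Hence its constant term, which is nonzero, equals $H_0$. The parafermion character is $\eta^nH_0$.
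\end{proof}

\section{Generic Parafermion Characters of Arbitrary Type}\label{sec:para}

\subsection{Reduction to a canonical Fourier coefficient}

Let $V$ be the real span of the coroot lattice $Q^\vee$ of $\g$, with the inner product $\langle x,y\rangle:=\sum_{\alpha\in\Delta_+}\alpha(x)\alpha(y)$. This is $h^\vee$ times the normalized invariant form. We use it to identify $V$ with its dual, and we write $\zeta^\alpha:=\ee(\langle\alpha,z\rangle)$. Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $\alpha_0$ the negative of the highest root, and $\rho$ the Weyl vector. In this normalization, standard formulas (see \cite[Chapters 6 and 12]{Kac}) read
\begin{equation}\label{eq:norms}
|\alpha_0|^2=\frac2{h^\vee},\qquad|\rho|^2=\frac{\dim\g}{12},\qquad 1+\langle\alpha_0,\rho\rangle=\frac{|\alpha_0|^2}2,\qquad\langle\alpha_i,\rho\rangle=\frac{|\alpha_i|^2}2\quad(i\ge1).
\end{equation}
In particular $\rho$ lies in the fundamental alcove $\cA:=\{y:0<\langle\alpha,y\rangle<1\text{ for }\alpha\in\Delta_+\}$.

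We apply Section \ref{sec:jacobi}, with $L=Q^\vee$ and $\nu=\rho$, to the Jacobi form
\begin{equation}\label{eq:phig}
\phi(z;\tau):=\frac1{\eta^n}\prod_{\alpha\in\Delta_+}\frac{\eta}{i\vartheta(\langle\alpha,z\rangle)}
=\frac{q^{-\frac{\dim\g}{24}}\,\zeta^\rho}{(q;q)_\infty^{n}\prod_{\alpha\in\Delta_+}(\zeta^\alpha;q)_\infty(\zeta^{-\alpha}q;q)_\infty}.
\end{equation}
The chambers are the alcoves, and $K_\g=h_\rho(\rho)=H_\rho$. Since $\phi$ is $W$-antiinvariant, \eqref{eq:h} gives
\begin{equation}\label{eq:sym}
h_{\sigma\rho}(\sigma y)=\det(\sigma)\,h_\rho(y)\qquad\text{for }\sigma\in\widetilde W:=W\ltimes Q^\vee .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:decomp}(1) and (2)]
By Weyl's denominator formula,
\[
\prod_{\alpha\in\Delta}\frac1{(\zeta^\alpha q;q)_\infty}=q^{\frac{|\rho|^2}2}(q;q)_\infty^n\,\phi(z)\sum_{\sigma\in W}\det(\sigma)\,\zeta^{-\sigma\rho}.
\]
We take the constant term on the contour $y=\rho$ and use \eqref{eq:sym}. This gives
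\[
\chi_\g=(q;q)_\infty^n\sum_{\sigma\in W}h_\rho(\sigma\rho),
\]
so (1) follows from Proposition \ref{prop:coeff}.

For (2), put
\begin{equation}\label{eq:Theta}
\Theta_\g(\tau;w_1,\dots,w_n):=\frac1{2^n}\sum_\bU\sum_xR_\bU(x)\prod_{j=1}^n\langle x,o_j\rangle\,e^{\pi i\langle x,o_j\rangle^2w_j}.
\end{equation}
This has the stated shape by \eqref{eq:Rshape}, because the lines $\R o_j$ are rational and orthogonal. In \eqref{eq:SH} substitute $w_j=\tau+iu_j^2$, so that $du_j=dw_j/(2\sqrt{i(w_j-\tau)})$. We find that $\cS(K_\g)$ is the iterated integral $\wh K_\g(\tau,u)$ of the theorem. Now let $u\to\infty$.
\end{proof}

\subsection{Modular properties of the top piece}

For $r,s\in\R$, let $g_{r,s}(\tau):=q^{r^2/2}\vartheta(r\tau+s;\tau)/\eta(\tau)$. Up to a constant this is a Siegel function. The following formula makes the modularity of $\wh K_\g$ visible.

\begin{prop}\label{prop:torus}
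For $u>0$ we have
\[
\wh K_\g(\tau,u)=\vol(\cA)\left(\frac{u\,\eta(w)}{\eta(\tau)}\right)^n\int_{(V/Q^\vee)^2}\ \prod_{\alpha\in\Delta_+}\frac{g_{\langle\alpha,y\rangle,\langle\alpha,t\rangle}(w)}{g_{\langle\alpha,y\rangle,\langle\alpha,t\rangle}(\tau)}\,dy\,dt .
\]
\end{prop}

\begin{proof}
The quotient $g_{r,s}(w)/g_{r,s}(\tau)$ is $\Z^2$-periodic in $(r,s)$. Its numerator and denominator vanish only on $\Z^2$, and both do so to first order. So the quotient is bounded, locally uniformly in $(\tau,w)\in\IH^2$.

The integrand times $\eta(w)^n/\eta(\tau)^n$ equals $\phi_{y,t}(0;\tau)/\phi_{y,t}(0;w)$. Macdonald's identity \cite[Chapter 12]{Kac} states that $1/\phi=\sum_{\sigma\in\widetilde W}\det(\sigma)q^{|\sigma\rho|^2/2}\zeta^{-\sigma\rho}$. Hence
\[
\frac1{\phi_{y,t}(0;w)}=\sum_{\sigma\in\widetilde W}\det(\sigma)\,e^{\pi i|y-\sigma\rho|^2w}\,\ee(\langle y-\sigma\rho,t\rangle).
\]
For $y$ off the walls we may integrate termwise over $t$. By \eqref{eq:h} and \eqref{eq:sym},
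\[
\int_{V/Q^\vee}\frac{\phi_{y,t}(0;\tau)}{\phi_{y,t}(0;w)}\,dt=\sum_{\sigma\in\widetilde W}h_\rho(\sigma^{-1}y)\,e^{-\pi u^2|\sigma^{-1}y-\rho|^2}.
\]
This is $\widetilde W$-invariant in $y$, so $\vol(\cA)$ times its mean is its integral over $\cA$. That integral unfolds to the integral over $V$ in \eqref{eq:SH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}(3)]
By the bound above, the integral in Proposition \ref{prop:torus} is holomorphic on $\IH^2$. This gives the continuation. The transformation laws of $\vartheta$ and $\eta$ show that $g_{r,s}(\gamma\tau)$ equals $g_{ar+cs,br+ds}(\tau)$ times a factor independent of $\tau$. These factors cancel in the integrand. Since $(y,t)\mapsto(ay+ct,by+dt)$ preserves the measure, the integral is invariant under $(\tau,w)\mapsto(\gamma\tau,\gamma w)$. Finally, \eqref{eq:action} multiplies $u\,\eta(w)/\eta(\tau)$ by $(c\tau+d)^{-1}$.
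\end{proof}

\begin{exa}
For $A_1$ we obtain $K_\g=\eta^{-3}\sum_{m\ge0}(-1)^mq^{\frac12(m+\frac12)^2}$ and $\Theta_\g=\frac{\eta(w_1)^3}{2\eta(\tau)^3}$. For $A_2$, a comparison with \cite[Proposition 5.1]{BKMN} shows that $K_\g\equiv\frac32\eta^{-8}\Psi$ modulo $\cF_1$, where $\Psi$ is the rank two false theta function defined there. Its completion is shown there to have weight $2$ and the multiplier of $\eta^8$, in agreement with Theorem \ref{thm:decomp}(3).
\end{exa}

\subsection{Algebraic independence}

Let $\Sigma_\g:=I_{\overline\cA}(\rho;\cdot)\in\cE$ be the Gaussian measure of the alcove, centered at $\rho$. Let $P^\vee:=\{v:\langle\alpha,v\rangle\in\Z\text{ for }\alpha\in\Delta\}$. We write $o(1)$ for a Puiseux series that has only positive powers of $q$. The proof of Theorem \ref{thm:indep} requires two lemmas. The first one identifies leading terms.

\begin{lem}\label{lem:leading}
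\begin{enumerate}
\item We have $\cS(K_\g)=\Sigma_\g+o(1)$.
\item We have $q^{\frac{\dim\g}{24}}R_\bU(x)=R^0_\bU(x)+o(1)$ with $R_\bU^0(x)\in\C$, and $R^0_\bU(x)=0$ unless $x+\rho\in P^\vee$.
\item If $x+\rho\in P^\vee$, then $|x|^2\ge\frac{\dim\g}{12}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:phig}, the integrand defining $h_\rho(y)$ is $(q;q)_\infty^{-n}\prod_X(1-X)^{-1}$. Here $X$ runs through $\zeta^\alpha q^m$ and $\zeta^{-\alpha}q^{m+1}$ with $\alpha\in\Delta_+$ and $m\ge0$. On the contour, each $|X|$ is a fixed nonzero power of $|q|$, and all the exponents are positive exactly if $y\in\cA$. So $h_\rho$ tends to the indicator function $1_\cA$ as $\tau\to i\infty$. By Lemma \ref{lem:residue}, we get $R_\bU(x)q^{|x|^2/2}=\cJ_\bU1_\cA(x+\rho)+o(1)$. Insert this into \eqref{eq:SH} and apply Lemma \ref{lem:jumps}(2) to $1_\cA$.

(2) Let $r,s\in\Q$, and let $\{r\}$ be the fractional part of $r$. By \eqref{eq:triple}, as $\tau\to i\infty$,
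\[
\frac z{q^{r^2/2}\,\vartheta(r\tau+s+z;\tau)}=O\left(|q|^{-\frac12\left(\{r\}-\frac12\right)^2}\right)
\]
uniformly for $z$ near $0$. The exponent is at least $-\frac18$, with equality only for $r\in\Z$. Thus $q^{\dim\g/24}\phi_{v,t}(z)\prod_{\alpha\in\Delta_+}\langle\alpha,z\rangle$ stays bounded near $z=0$, and it tends to zero unless $v\in P^\vee$. The same holds for its Taylor coefficients, so the claim follows from \eqref{eq:R}.

(3) Since $2/|\alpha|^2\in\Z$ for all roots, the elements of $P^\vee$ are integral weights. Hence so is $x$. It is regular because $0<\langle\alpha,\rho\rangle<1$ for $\alpha\in\Delta_+$. So $x$ is $W$-conjugate to $\rho$ plus a dominant weight, and $|x|\ge|\rho|$.
\end{proof}

The second lemma shows that the derivations of Section \ref{sec:gauss} detect and separate the alcoves.

\begin{lem}\label{lem:alcove}
To each simple Lie algebra $\g$ one can attach a word $\bl_\g$, of length equal to the rank and with $|\bl_\g|^2=\frac{\dim\g}{12}$, such that the following holds. If $\g$ and $\g'$ run through the simple Lie algebras of a given rank and dimension, then the matrix $(\delta_{\bl_{\g'}}\Sigma_\g)_{\g',\g}$ is invertible.
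\end{lem}

\begin{proof}
We first compute $\Sigma_\g$. The faces of $\overline\cA$ correspond to the proper subsets $J\subset\{0,\dots,n\}$. The $\alpha_j$ with $j\in J$ form a base of a root subsystem $\Delta_J$, with Weyl vector $\rho_J$. By \eqref{eq:norms}, the affine function defining the $i$-th wall takes the value $\frac12|\alpha_i|^2-\langle\alpha_i,\rho_J\rangle$ at $\rho-\rho_J$. This is zero for $i\in J$. It is positive for $i\notin J$, because $\rho_J$ is a nonnegative combination of the $\alpha_j$ with $j\in J$. So $\rho-\rho_J$ is the projection of $\rho$ on the span of the face, and it lies in the relative interior of the face. Lemma \ref{lem:gauss}(2) gives
\begin{equation}\label{eq:Sigma}
\Sigma_\g=\sum_{\emptyset=J_0\subset J_1\subset\dots\subset J_n}[\ell_1,\dots,\ell_n],\qquad|J_k|=k,\qquad\ell_k=\sqrt{|\rho_{J_k}|^2-|\rho_{J_{k-1}}|^2}>0 .
\end{equation}
In particular, no cancellation occurs.

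By Lemma \ref{lem:derivation}, only the words with $|\bl|=|\rho|$ matter for us. They come from chains whose last member $J$ has $|\rho_J|=|\rho|$. For a suitable $\sigma\in W$ we have
\[
2|\rho_J|^2=\sum_{\beta\in\Delta_{J,+}}\langle\beta,\rho_J\rangle\le\sum_{\alpha\in\Delta_+}|\langle\alpha,\rho_J\rangle|=2\langle\sigma\rho,\rho_J\rangle\le2|\rho||\rho_J| .
\]
Equality forces first $\rho_J=\sigma\rho$, which is regular, and then $\Delta_J=\Delta$. All bases of $\Delta$ are conjugate. So, up to a common positive multiplicity, the relevant words are those of the chains ending in $\Pi:=\{1,\dots,n\}$.

For $i\in J\subset\Pi$ put $d(J,i):=|\rho_J|^2-|\rho_{J\setminus\{i\}}|^2$. Write the Gram matrix of the unit vectors $\alpha_j/|\alpha_j|$, $j\in J$, as $1-M_J$. The matrix $M_J$ has nonnegative entries, which are positive exactly on the edges of the Dynkin diagram. Since $1-M_J$ is positive definite, the Perron--Frobenius theorem shows that $M_J$ has spectral radius less than one. With $r_J:=(\frac12|\alpha_j|)_{j\in J}$ we get
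\[
|\rho_J|^2=r_J^T(1-M_J)^{-1}r_J=\sum_{m\ge0}r_J^TM_J^m\,r_J .
\]
This is a sum over all walks in the diagram of $J$, with positive weights that do not depend on $J$. Hence $d(J,i)$ is the total weight of the walks in $J$ that visit $i$. As the diagram of $\Pi$ is connected, it follows that
\begin{equation}\label{eq:mono}
d(J,i)\ge d(\{i\},i)=\tfrac14|\alpha_i|^2,\qquad\text{and}\qquad d(J,i)<d(\Pi,i)\quad\text{for }J\ne\Pi .
\end{equation}

Choose $i^*$ maximizing $d(\Pi,i)$. Let $\bl_\g$ be the word of a chain ending in $\Pi$ in which $i^*$ is added last. By \eqref{eq:mono}, its last letter occurs in the relevant words only in the last position. So Lemma \ref{lem:derivation} and \eqref{eq:Sigma} give $\delta_{\bl_\g}\Sigma_\g>0$.

It remains to separate algebras of the same rank and dimension. These are $B_n$ and $C_n$ for $n\ge3$, together with $E_6$ if $n=6$. For $B_n$ and $C_n$ we let the chain begin with a short simple root different from $\alpha_{i^*}$. This is possible for $C_n$, which has at least two short simple roots. For $B_n$, the number $d(\Pi,i)$ is the squared length of the projection of $\rho$ on the $i$-th fundamental weight, and this is proportional to $i(2n-i)^2$. It is larger for $i=n-1$ than for the short root $i=n$, so the choice is possible as well.

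By \eqref{eq:mono}, the smallest squared letter in the relevant words is
\[
\frac1{8n-4}\ \text{ for }B_n,\qquad\frac1{4n+4}\ \text{ for }C_n,\qquad\frac1{24}\ \text{ for }E_6 .
\]
These numbers increase strictly in this order, and the first two are attained in $\bl_{B_n}$ and $\bl_{C_n}$. By Lemma \ref{lem:derivation} the matrix is therefore triangular, and its diagonal is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
A character of rank $m$ and its derivatives lie in $\cF_m$. So it suffices to treat, for every $n$, the finitely many $\g$ of rank exactly $n$. The field generated by $\cF_{n-1}$ is stable under $D$. By Theorem \ref{thm:decomp}(1) we may therefore replace $\chi_\g$ by $F_\g:=q^{\dim\g/24}K_\g$.

For a word $\bl$ of length $n$ and $F\in\cF$, put
\[
\partial_\bl F:=\lim_{u\to\infty}\delta_\bl\,\cS(F),
\]
where $\delta_\bl$ and the limit act on each coefficient. By Proposition \ref{prop:smoothing} and Lemma \ref{lem:derivation}, this is a derivation from $\cF$ to the field of complex Puiseux series. It commutes with $D$ and annihilates $\cF_{n-1}$.

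We evaluate these derivations on the multiples $s\bl$ of a fixed word, where $s$ is a positive integer. The constant $c_\bU(x):=\delta_\bl[x_\bU]$ vanishes unless the entries of $x_\bU$ are, up to signs and order, those of $\bl$. So it is nonzero for only finitely many $x\in V_\Q$, and these satisfy $|x|=|\bl|$. Since $\delta_{s\bl}[sx_\bU]=c_\bU(x)$, formula \eqref{eq:SH} and Lemma \ref{lem:leading}(2) give
\begin{equation}\label{eq:scaled}
\partial_{s\bl}F_\g=q^{\frac{s^2|\bl|^2}2}\big(M_{\bl,\g}(s)+o(1)\big),\qquad M_{\bl,\g}(s):=\sum_\bU\sum_xc_\bU(x)\,R^0_\bU(sx).
\end{equation}
From now on let $s\equiv1$ modulo a sufficiently divisible integer. For the finitely many $x$ above, the periodic functions in \eqref{eq:Rshape} then take the same values at $sx$ and at $x$, and so does the indicator function of $P^\vee-\rho$. Hence $M_{\bl,\g}(s)$ is a polynomial in $s$. It has the following two properties.
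\begin{enumerate}[label={\rm(\alph*)}]
\item If $|\bl|^2<\frac{\dim\g}{12}$, then $M_{\bl,\g}=0$, by Lemma \ref{lem:leading}(2) and (3).
\item If $|\bl|^2=\frac{\dim\g}{12}$, then $M_{\bl,\g}(1)=\delta_\bl\Sigma_\g$, by Lemma \ref{lem:leading}(1).
\end{enumerate}

Suppose that the $D^jF_\g$ are algebraically dependent. Choose a nonzero polynomial relation of least total degree, with coefficients in the ring generated by $\cF_{n-1}$. Let $G_{\g,j}$ be its partial derivatives, evaluated at these series. By minimality they are not all zero. Applying $\partial_{s\bl}$ to the relation gives
\[
\sum_{\g,j}G_{\g,j}\,D^j\partial_{s\bl}F_\g=0 .
\]
Let $q^r$ be the lowest power occurring in any $G_{\g,j}$, and let $a_{\g,j}$ be its coefficient in $G_{\g,j}$. The polynomials $p_\g(X):=\sum_ja_{\g,j}X^j$ are not all zero. By \eqref{eq:scaled}, the coefficient of $q^{r+s^2|\bl|^2/2}$ in the last identity is
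\begin{equation}\label{eq:final}
\sum_\g p_\g\left(\tfrac12s^2|\bl|^2\right)M_{\bl,\g}(s)=0 .
\end{equation}

Let $m$ be the least dimension of a $\g$ with $p_\g\ne0$. Take $\bl=\bl_{\g'}$, where $\g'$ runs through the algebras of rank $n$ and dimension $m$. By (a), only the $\g$ of dimension $m$ contribute to \eqref{eq:final}. By (b) and Lemma \ref{lem:alcove}, the square matrix $(M_{\bl_{\g'},\g}(s))_{\g',\g}$ is invertible at $s=1$, and hence for all but finitely many $s$ in our progression. So each $p_\g$ with $\dim\g=m$ vanishes at infinitely many points $\frac{ms^2}{24}$. This contradicts the choice of $m$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

For every simple Lie algebra, we have determined the rank of the generic parafermion character and the modular behavior of its top piece. We have also shown that these characters satisfy no algebraic differential relation over the false theta functions of lower rank.

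At negative admissible levels, Theorem \ref{thm:jacobi} gives the exact rank, but the analogue of Theorem \ref{thm:indep} can fail. The simple affine vertex algebra of type $C_n$ at level $-\frac12$ is the even part of $n$ copies of the $\beta\gamma$-system \cite{FF}. Its parafermion character is therefore the $n$-th power of an element of $\cF_1$. We have not determined the admissible levels at which such a reduction occurs. The derivations $\partial_\bl$ and formula \eqref{eq:SH} provide a test that applies to each of them.

Two further questions remain open here. Characters of parafermion modules are sums of Fourier coefficients whose top pieces may cancel, and in that case we do not know the exact rank. Moreover, our proof of Lemma \ref{lem:completion}(1) uses the rationality of the linear forms inside the sign functions. It would be interesting to know whether Proposition \ref{prop:smoothing} has an analogue for irrational cones.

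\end{document}
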